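# Minimal graphs of group actions: a classification of closed actions on trees, and the optimal independence radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner, Lindorfer, Möller and Woess attach to every graph of group actions a unique universal group acting on a tree. We prove a converse: every closed group of tree automorphisms comes from a unique minimal diagram of groups, which is an explicit quotient of every graph of group actions defining it. This extends the Reid–Smith classification from (P)-closed actions to all closed actions, and makes conjugacy decidable for finite graphs of group actions. For every base graph and all bounds on the chief lengths of the arc groups, we also determine the least $k$ for which property $(P_k)$ is guaranteed.

## 1. Introduction

Graphs are in the sense of Serre, except that self-reverse arcs $a=\bar a$ are allowed. Trees have at least one edge and need not be locally finite. The group $\mathrm{Aut}(T)$ carries the topology of pointwise convergence. Two groups of tree automorphisms are *conjugate* if an isomorphism of the trees carries one to the other.

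We write $G_{(S)}$ for the pointwise stabiliser of $S$, and $S^{+r}$ for the set of vertices within distance $r$ of $S$. For an arc $e$, the half-tree $T_e$ is the component containing $t(e)$ after the edge of $e$ is deleted.

Following Banks, Elder and Willis [BEW], $G\le\mathrm{Aut}(T)$ has *property $(P_k)$* if, for every finite or infinite path $C$, the group $G_{(C^{+(k-1)})}$ is the full direct product of the groups it induces on the branches at the vertices of $C$. *Property $(IP_k)$* asks this only when $C$ is an edge. Property $(P_1)$ is Tits' property (P).

### Previous results

* Reid and Smith [RS] give a bijection between conjugacy classes of closed actions with property (P) and isomorphism classes of local action diagrams.
* Tornier [To] describes the closed groups with $(P_k)$ on a locally finite regular tree that are locally transitive and contain an inversion of order 2. Hampshire, Lehner and Wood [HLW] construct closed groups with $(P_2)$ whose inversions all have infinite order.
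* Lehner, Lindorfer, Möller and Woess [LLMW] introduce *graphs of group actions* (ggas), which generalise graphs of groups and local action diagrams. They prove that the universal group of a gga is unique and universal (Theorems 6.1 and 6.2), and that every faithful action on a tree arises from a gga (Section 8). They note that non-isomorphic ggas can have isomorphic universal groups (Remark 6.6). They give no criterion for two ggas to define the same action.
* Theorem 9.12 of [LLMW] gives $(IP_k)$ for an unspecified $k$ when the base graph and adhesion sets are finite and the vertex groups are closed and subdegree-finite. Corollary 9.13 gives $(P_k)$ when the vertex sets are also finite. The authors announce a sequel on $(P_k)$, which I have not seen.

### What is new

Theorem 1 strengthens the uniqueness theorem of [LLMW] to a one-to-one correspondence covering all closed actions on all trees. For each $k$ it classifies the closed actions with $(P_k)$. The case $k=1$ is the theorem of Reid and Smith.

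Theorem 3 removes every hypothesis on the vertex groups from [LLMW, Theorem 9.12], strengthens its conclusion to $(P_k)$, and gives the optimal $k$ for every base graph.

Corollary 4 characterises the actions given by finite ggas and solves their conjugacy problem.

The quotient $G_e/P_e$ used below is modelled on the state space theorem for group codes [FT, FG]. Pointwise stabilisers of half-trees were studied in [MV]. Lemma 5 is the extension theorem of [LLMW] written in coordinates, and Lemma 9 adapts the Bass–Serre construction [Se]. We prove both for completeness.

## 2. Definitions and results

### Diagrams

A *diagram* $D$ consists of:

* a connected graph $\Delta$ with at least one arc, and a group $A_v$ for each vertex $v$;
* for each arc $a$, a group $H_a=H_{\bar a}$, a subgroup $B_a\le A_{t(a)}$, and an epimorphism $\rho_a:B_a\to H_a$;
* for each self-reverse arc $a$, a group $\hat H_a$ containing $H_a$ with index 2. For other arcs put $\hat H_a=H_a$.

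An *isomorphism* $D\to D'$ consists of a graph isomorphism (suppressed in the notation), isomorphisms $\alpha_v:A_v\to A'_v$, isomorphisms $\beta_a=\beta_{\bar a}:\hat H_a\to\hat H'_a$ taking $H_a$ onto $H'_a$, and elements $d_a\in A'_{t(a)}$, such that
$$d_a^{-1}\alpha_{t(a)}(B_a)d_a=B'_a,\qquad \rho'_a\big(d_a^{-1}\alpha_{t(a)}(x)d_a\big)=\beta_a\rho_a(x)\quad(x\in B_a).$$

Section 3 constructs the universal group $U(D)$ and its action on a tree $T$. Its image in $\mathrm{Aut}(T)$ is denoted by $G(D)$. Lemma 6 shows that diagrams are exactly ggas with the permutation representations forgotten, and that the universal groups agree.

### Minimal diagrams

A *slot* of type $a$ at $v=t(a)$ is a pair $\lambda=(a,\gamma B_a)$ with $\gamma\in A_v$. The group $A_v$ permutes the slots at $v$.

A *family* $X$ is a choice of a normal subgroup $X_a\trianglelefteq H_a$ for each arc. Inclusions, intersections and products of families are taken arc by arc. The largest and smallest families are written $H$ and $1$. Put
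$$X[\lambda]=\gamma\,\rho_a^{-1}(X_a)\,\gamma^{-1}\le A_v .$$

Define $X^*_a=X_{\bar a}$ if $a\ne\bar a$, and $X^*_a=\eta X_a\eta^{-1}$ with any $\eta\in\hat H_a\setminus H_a$ if $a=\bar a$. Then $*$ is an order-preserving involution. Define
$$(\Theta X)_a=\rho_a\Big(B_a\cap\bigcap_{\mu\ne(a,B_a)}X^*[\mu]\Big),$$
where $\mu$ runs over the other slots at $t(a)$. Since $B_a$ permutes these slots, $\Theta X$ is a family. By conjugation, every slot $\lambda$ satisfies
$$(\Theta X)[\lambda]=1[\lambda]\cdot\Big(H[\lambda]\cap\bigcap_{\mu\ne\lambda}X^*[\mu]\Big).\tag{1}$$

The operator $\Theta$ is monotone. Define decreasing sequences of families by
$$N^0=H,\qquad N^{j+1}=\Theta N^j,\qquad M^j=N^j\cap (N^j)^*.$$
Let $N$ be the family generated by all families $X$ with $X\le\Theta X$. Monotonicity gives $N\le\Theta N$, and $N\le N^j$ for all $j$.

We call $D$ **minimal** if $N=1$ and $\bigcap_\lambda 1[\lambda]=1$ at every vertex.

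For any $D$, put $L_v=\bigcap_\lambda (NN^*)[\lambda]\trianglelefteq A_v$, the intersection being over the slots at $v$. The **reduction** $D^{\rm red}$ has the groups
$$A_v/L_v,\qquad B_a/L_{t(a)},\qquad H_a/(NN^*)_a,\qquad \hat H_a/(NN^*)_a,$$
with the induced maps. If $D$ is minimal then $D^{\rm red}=D$.

### The classification

For $G\le\mathrm{Aut}(T)$ put
$$P_e=G_{(T_e)}\times G_{(T_{\bar e})}\trianglelefteq G_e,\qquad Q_v=\bigcap_{t(e)=v}P_e\trianglelefteq G_v .$$
The **canonical diagram** $D(G)$ has base graph $G\backslash T$, vertex groups $G_v/Q_v$ and arc groups $G_e/P_e$. Its remaining data are specified in Section 5.

**Theorem 1.**

1. If $G\le\mathrm{Aut}(T)$ is closed, then $D(G)$ is minimal, and the action of $U(D(G))$ on its tree is isomorphic to that of $G$ on $T$.
2. Every diagram $D$ satisfies $D(G(D))\cong D^{\rm red}$. If $D$ is minimal, then $U(D)$ acts faithfully on its tree.
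3. If $G(D)$ and $G(D')$ are closed, they are conjugate if and only if $D^{\rm red}\cong (D')^{\rm red}$.
4. The map $G\mapsto D(G)$ is a bijection from conjugacy classes of closed groups of tree automorphisms to isomorphism classes of minimal diagrams $D$ with $G(D)$ closed. Under it, $G$ has $(P_k)$ if and only if $M^{k-1}=1$.

Closedness can be tested on the groups of the diagram.

**Proposition 2.** In each of the following cases, the stated condition implies that $G(D)$ is closed. If $D$ is minimal, the condition is also necessary.

* (a) *Each vertex has finitely many slots.* The condition is that the groups $A_v$ and $\hat H_a$ admit profinite topologies in which all $B_a$ and $H_a$ are open and all $\rho_a$ are continuous.
* (b) *All $H_a$ are finite.* The condition is that each $A_v$ induces a closed permutation group on $\Omega_v=\bigsqcup_{t(a)=v}A_v/\ker\rho_a$.
* (c) *Each vertex has countably many slots.* Give $U(D)$ the topology of pointwise convergence on its tree. Give $A_v$ and $H_a$ the quotient topologies from the vertex and arc stabilisers (see Section 3). The condition is that these groups are Hausdorff and complete in the two-sided uniformity.

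For $k=1$, the equation $M^0=1$ says that all $H_a$ are trivial. Minimality then says that $A_v$ acts faithfully on its slots, and (b) says that it is closed. This is exactly a local action diagram. At the other extreme, if all $P_e$ are trivial and there are no inversions, $D(G)$ is the usual graph of groups.

### The optimal independence radius

The *chief length* of a group is the greatest length of a strictly decreasing chain of normal subgroups. Let $\ell$ assign an integer $\ell(a)=\ell(\bar a)\ge0$ to each arc of $\Delta$.

Consider a walk $b_1,\dots,b_m$ in $\Delta$, so $t(b_i)=o(b_{i+1})$, with backtracking allowed. Each step costs 1, except that a step along a self-reverse arc costs 2 unless it is the last step. The walk is *affordable* if the steps along each edge $\{a,\bar a\}$ cost at most $\ell(a)$ in total. Let $w=w(\Delta,\ell)$ be the supremum of the lengths of affordable walks.

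**Theorem 3.**

1. Let $D$ be any diagram over $\Delta$ in which each $H_a$ has chief length at most $\ell(a)$. Then $G(D)$ has $(P_k)$ for every $k>w$.
2. For each integer $m$ with $1\le m\le w$, there is such a diagram, with finite vertex groups and $G(D)$ closed, for which $G(D)$ fails $(IP_m)$.

Thus $w+1$ is the best possible value of $k$ for every $(\Delta,\ell)$. For example, for ggas over a finite graph without self-reverse arcs and with adhesion sets of size at most 2, the optimal $k$ is one more than the length of a longest trail.

Adding the costs gives $2w-1\le\sum_a\ell(a)$, where the sum is over arcs. A permutation group of degree $n$ has composition length at most $\frac43(n-1)$ by [GPRV, Theorem 1.2]. So every gga with finite base graph and finite arc sets $Y(a)$ gives a group with $(P_k)$ for
$$k=1+\Big\lceil\tfrac23\sum_a\big(|Y(a)|-1\big)\Big\rceil .$$

Call a diagram or a gga *finite* if its base graph and all its groups and sets are finite.

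**Corollary 4.** Let $T$ be locally finite, and let $G\le\mathrm{Aut}(T)$ be closed with finitely many orbits. The following are equivalent:

* (i) $G$ has $(P_k)$ for some $k$;
* (ii) $D(G)$ is finite;
* (iii) $G$ is conjugate to the group induced on its tree by a finite gga.

Conjugacy classes of such groups correspond bijectively to isomorphism classes of finite minimal diagrams. There is an algorithm that decides whether two finite ggas induce conjugate groups on their trees, and computes the least $k$ for each.

## 3. The universal group

A *$D$-tree* is a tree $T$ with a graph morphism $\pi:T\to\Delta$ and, on each arc $e$, labels $\gamma_e\in A_{\pi t(e)}$ and $\eta_e\in\hat H_{\pi e}$. We require:

* for each vertex $v$, the map $e\mapsto\lambda_e=(\pi e,\gamma_eB_{\pi e})$ is a bijection from the arcs ending at $v$ to the slots at $\pi v$;
* $\eta_{\bar e}=\eta_e^{-1}$, with $\eta_e=1$ if $\pi e$ is not self-reverse and $\eta_e\notin H_{\pi e}$ if it is.

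Such trees exist. Start with one vertex and attach one incoming arc for each slot. At each new vertex, assign a slot of the correct type to the incoming arc already present, attach arcs for the other slots, and continue. We abbreviate $A_{\pi v},H_{\pi e},X_{\pi e},\dots$ to $A_v,H_e,X_e,\dots$.

Let $T,T'$ be $D$-trees and let $S\subseteq T$ be a subtree. An *admissible map on $S$* is a graph morphism $g:S^{+1}\to T'$ over $\Delta$, together with *local actions* $g_v\in A_v$ for $v\in S$, satisfying the following conditions.

* **(A1)** If $t(e)=v\in S$, then $\gamma_{ge}^{-1}g_v\gamma_e\in B_e$. Its image $s_e(g)\in H_e$ under $\rho_e$ is the *state* of $g$ at $e$.
* **(A2)** If $e$ is an arc of $S$, then $s_{\bar e}(g)=\eta_{ge}\,s_e(g)\,\eta_e^{-1}$.

By (A1), the pair $(gv,g_v)$ determines $g$ on the arcs ending at $v$, and $g$ maps them bijectively to the arcs ending at $gv$. So an admissible map on all of $T$ is an isomorphism of trees. Such maps compose by $(gh)_v=g_{hv}h_v$, and then
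$$s_e(gh)=s_{he}(g)\,s_e(h).\tag{2}$$
The admissible maps $T\to T$ form the group $U=U(D)$.

**Lemma 5.**

1. *(Extension.)* Every admissible map on a subtree extends to $T$.
2. *(Gluing.)* Cut $T$ along any set of edges and choose an element of $U$ for each component. Suppose that at each cut arc $e$ the two elements chosen have the same value and the same state. Then their restrictions, with their local actions, combine to an element of $U$.

*Proof.* Let $o(e)\in S$ and $t(e)\notin S$. Then $ge$ and $s_{\bar e}(g)$ are known, so (A2) prescribes a state $s\in H_e$. Choose $b\in\rho_e^{-1}(s)$ and put $g_{t(e)}=\gamma_{ge}b\gamma_e^{-1}$. Induction on the distance from $S$ proves (1). Part (2) holds because (A1) and (A2) are local conditions. ∎

Any choice of $gv$ over $\pi v$ and of $g_v\in A_v$ defines an admissible map on $\{v\}$. Lemma 5 therefore has these consequences.

* All $D$-trees are admissibly isomorphic, so $U(D)$ and its action are well defined.
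* $U\backslash T=\Delta$. An arc can be sent to any arc of the same type, with any prescribed state.
* The maps $U_v\to A_v$, $g\mapsto g_v$, and $s_e:U_e\to H_e$ are epimorphisms.

Isomorphic diagrams give isomorphic actions. Indeed, replacing $\gamma_e,\eta_e,g_v$ by $\alpha(\gamma_e)d_{\pi e},\beta(\eta_e),\alpha(g_v)$ replaces each state by its image under $\beta$.

We now compare this with [LLMW]. A gga has permutation groups $(G(v),X(v))$ and $(H(a),Y(a))=(H(\bar a),Y(\bar a))$. It has injections $\Phi_a:Y(a)\to X(t(a))$ such that the setwise stabiliser of $\Phi_a(Y(a))$ induces exactly $H(a)$. For $a=\bar a$ it also has a permutation $h_a$ of $Y(a)$ that normalises $H(a)$ and satisfies $h_a^2\in H(a)$.

Define its diagram as follows. Put $A_v=G(v)$ and $H_a=H(a)$. Let $B_a$ be the setwise stabiliser of $\Phi_a(Y(a))$, and let $\rho_a$ be its action on $Y(a)$. For $a=\bar a$, let $\hat H_a\le\mathrm{Sym}(Y(a))\times\{\pm1\}$ be generated by $H(a)\times\{1\}$ and $\hat h_a=(h_a,-1)$.

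**Lemma 6.** A gga and its diagram have the same universal group and the same action on a tree. Every diagram is isomorphic to the diagram of a gga, which can be chosen finite if the diagram is finite.

*Proof.* A scaffolding in the sense of [LLMW] replaces each vertex $v$ of a tree over $\Delta$ by a copy of $X(\pi v)$. For an arc $e$ of type $a$, it joins $\Psi_e(y)$ to $\Psi_{\bar e}(y)$ for $y\in Y(a)$, where $\Psi_e=\gamma_e\Phi_ah_a^{\epsilon_e}$. The last factor is absent if $a\neq\bar a$, and otherwise $\{\epsilon_e,\epsilon_{\bar e}\}=\{0,1\}$. At each vertex, each translate of $\Phi_a(Y(a))$ (an *adhesion set*) is used by exactly one arc of type $a$.

Putting $\eta_e=\hat h_a^{\,\epsilon_{\bar e}-\epsilon_e}$ over self-reverse arcs therefore gives a $D$-tree. The point $\gamma_e\Phi_a(y)$ is joined to $\gamma_{\bar e}\Phi_{\bar a}(\eta_ey)$.

The universal group of the gga consists of the pairs $(g,(g_v))$ that preserve this graph, where $g$ is a tree automorphism over $\Delta$ and $g_v\in G(\pi v)$. Sending the adhesion set of $e$ to that of $ge$ is (A1). Preserving the joining edges means $s_{\bar e}(g)\eta_e=\eta_{ge}s_e(g)$, which is (A2).

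Conversely, given $D$, let $H_a$ act on $Y(a)=\hat H_a$ by left multiplication, and let $B_a$ act through $\rho_a$. Put
$$X(v)=A_v\sqcup\bigsqcup_{t(a)=v}A_v\times_{B_a}Y(a),\qquad \Phi_a(y)=[1,y].$$
For $a=\bar a$, let $h_a$ be left multiplication by an element of $\hat H_a\setminus H_a$. The diagram of this gga is isomorphic to $D$. ∎

## 4. States and independence

Fix a $D$-tree $T$, and form the groups $P_e$ in $G=G(D)$.

**Lemma 7.** For each arc $e$ and each $j\ge0$:

1. $N^j_e$ is the set of states at $e$ of elements of $U_e$ fixing $T_e\cap e^{+j}$ pointwise, and $N_e=s_e(U_{(T_e)})$. The same holds for $(N^j)^*_e$ and $N^*_e$, with $T_{\bar e}$ in place of $T_e$.
2. $M^j_e=s_e(U_{(e^{+j})})$ and $(N\cap N^*)_e=s_e(U_{(T)})$.
3. An element $g\in U_e$ induces an element of $P_e$ if and only if $s_e(g)\in(NN^*)_e$.

*Proof.* (1) Let $v=t(e)$, let $g\in U_v$, and let $f$ end at $v$. For every family $X$, conditions (A1) and (A2) give
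$$g_v\in X[\lambda_f]\iff gf=f\text{ and }s_f(g)\in X_f,$$
$$g_v\in X^*[\lambda_f]\iff gf=f\text{ and }s_{\bar f}(g)\in X_{\bar f}.$$

We use induction on $j$. The case $j=0$ is the surjectivity of $s_e$. Suppose $g\in U_e$ fixes $T_e\cap e^{+(j+1)}$. For each $f\ne e$ ending at $v$, it fixes $f$ and $T_{\bar f}\cap f^{+j}$. Hence $g_v\in(N^j)^*[\lambda_f]$, and equation (1) gives $s_e(g)\in N_e^{j+1}$.

Conversely, let $s\in N^{j+1}_e$. By equation (1) and extension, some $g\in U_e$ has state $s$ and satisfies $g_v\in(N^j)^*[\lambda_f]$ for all $f\neq e$ ending at $v$. By induction and gluing, we may replace $g$ on each $T_{\bar f}$ by an element that fixes $T_{\bar f}\cap f^{+j}$. This completes the induction.

The subgroup $X_e=s_e(U_{(T_e)})$ is normal in $H_e$. It depends only on $\pi e$, as one sees by conjugating by an element with trivial state. The first half of the inductive argument gives $X\le\Theta X$, so $X\le N$.

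Conversely, let $s\in N_e$. Since $N\le\Theta N$, there is a local action at $v$ that fixes all arcs at $v$, has state $s$ at $e$, and forces states in $N$ on the arcs $\bar f$ with $f\ne e$. Repeat this at the vertices $t(\bar f)$, and so on outwards. This gives an admissible map on $T_e$ that fixes every vertex, and it extends to $T$. Thus $N\le X$.

The starred statements follow from (A2).

(2) Apply (1) on both sides of $e$ and glue.

(3) The preimage of $P_e$ is $U_{(T_e)}U_{(T_{\bar e})}$. By (1), its image under $s_e$ is $(NN^*)_e$. It contains $\ker s_e$, because an element with trivial state can be glued to the identity on either side of $e$. ∎

**Lemma 8.** The group $G$ has $(IP_k)$ if and only if $M^{k-1}\le NN^*$. If $M^{k-1}\le N$, then $G$ has $(P_k)$.

*Proof.* Property $(IP_k)$ says that $G_{(e^{+(k-1)})}\le P_e$ for all $e$. So the first claim follows from Lemma 7(2) and (3).

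Suppose $M^{k-1}\le N$. Since $M^{k-1}$ is $*$-invariant, $M^{k-1}\le N\cap N^*$. Let $C$ be a path, and for each vertex $x$ of $C$ let $g^x\in U$ fix $C^{+(k-1)}$ pointwise. We must find one element that acts like $g^x$ on the branch at $x$, for every $x$.

By Lemma 7(2), the state of any $g^x$ at any arc $e$ of $C$ lies in $s_e(U_{(T)})$. Work outwards from one vertex of $C$. At each new vertex $y$, multiply $g^y$ by an element of $U_{(T)}$ so that its state on the edge just crossed agrees with that of the preceding element. This does not change its action on $T$. Now glue along all edges of $C$. ∎

## 5. The classification

Let a group $\Gamma$ act on $T$, not necessarily faithfully. A *marking* consists of subgroups $Z_v\le\Gamma_v$ and $Z_e=Z_{\bar e}\le\Gamma_e$ such that $Z_{t(e)}\le Z_e$ and $gZ_xg^{-1}=Z_{gx}$ for all $g\in\Gamma$ and all vertices and arcs $x$.

Put $\Delta=\Gamma\backslash T$. Choose lifts $\tilde v$ and $\tilde a$ of its vertices and arcs, with the lifts of $a$ and $\bar a$ mutually reverse when $a\ne\bar a$. For each arc $a$, with $v=t(a)$, choose $c_a\in\Gamma$ such that $c_a\tilde a$ ends at $\tilde v$. Define the diagram $D(\Gamma,Z)$ by
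$$A_v=\Gamma_{\tilde v}/Z_{\tilde v},\qquad B_a=\Gamma_{c_a\tilde a}/Z_{\tilde v},\qquad H_a=\Gamma_{\tilde a}/Z_{\tilde a},\qquad \rho_a(gZ_{\tilde v})=c_a^{-1}gc_aZ_{\tilde a}.$$
The group $\hat H_a$ is the stabiliser of the unoriented edge of $\tilde a$, modulo $Z_{\tilde a}$.

The canonical diagram $D(G)$ is the case $\Gamma=G$, $Z_v=Q_v$, $Z_e=P_e$.

**Lemma 9.**

1. Up to isomorphism, $D(\Gamma,Z)$ does not depend on the choices.
2. Give $U=U(D)$ the *standard marking* $Z_v=\{g\in U_v:g_v=1\}$, $Z_e=\ker s_e$. Then $D(U,Z)\cong D$.
3. Let $D=D(\Gamma,Z)$. Then $T$ can be made a $D$-tree so that there is a homomorphism $\iota:\Gamma\to U(D)$, compatible with the actions on $T$, under which the standard marking pulls back to $Z$. Moreover, for each $u\in U(D)$ and each vertex $v$, some $g\in\Gamma$ satisfies $gv=uv$ and $\iota(g)_v=u_v$.

*Proof.* (1) Let the second choices be $p_v\tilde v$, $q_a\tilde a$ and $c'_a$, with $p_v,q_a\in\Gamma$ and $q_a=q_{\bar a}$. Let $\alpha_v$ and $\beta_a$ be conjugation by $p_v$ and $q_a$. Together with $d_a=p_{t(a)}c_aq_a^{-1}(c_a')^{-1}$, they form an isomorphism.

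(2) Choose $c_a$ with $s_{\tilde a}(c_a)=1$. Put $\alpha_v(g)=g_{\tilde v}$ and $d_a=\gamma_{c_a\tilde a}$. Put $\beta_a(g)=s_{\tilde a}(g)$ if $g$ fixes $\tilde a$, and $\beta_a(g)=\eta_{\tilde a}^{-1}s_{\tilde a}(g)$ if $g$ reverses it. Equation (2) and (A2) show that $\beta_a$ is a homomorphism and that $\beta_a=\beta_{\bar a}$. The maps $\alpha_v$ and $\beta_a$ are onto, with kernels $Z_{\tilde v}$ and $Z_{\tilde a}$. Finally, if $g$ fixes $c_a\tilde a$ and $v=t(a)$, then
$$\rho_a(d_a^{-1}g_{\tilde v}d_a)=s_{c_a\tilde a}(g)=s_{\tilde a}(c_a^{-1}gc_a),$$
which is the required compatibility.

(3) For each vertex $v$ and arc $e$ of $T$, choose $p_v,q_e\in\Gamma$ taking the chosen lifts of $\pi v,\pi e$ to $v,e$. Take $q_{\bar e}=q_e$ when $\pi e$ is not self-reverse. For $a=\pi e$ and $v=t(e)$, define, modulo the relevant marking subgroups,
$$\gamma_e=p_v^{-1}q_ec_a^{-1},\qquad \eta_e=q_{\bar e}^{-1}q_e,\qquad \iota(g)_v=p_{gv}^{-1}\,g\,p_v .$$
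The element $p_v^{-1}q_ec_a^{-1}$ takes $c_a\tilde a$ to $p_v^{-1}e$. So $e\mapsto\lambda_e$ is a bijection at each vertex, and $T$ is a $D$-tree.

Substitution gives $\gamma_{ge}^{-1}\iota(g)_v\gamma_e=c_a(q_{ge}^{-1}gq_e)c_a^{-1}$. Thus (A1) holds with state $q_{ge}^{-1}gq_e$, and (A2) follows. The formulas for local actions and states show that $\iota$ is a homomorphism and pulls the standard marking back to $Z$. For the last claim take $g=p_{uv}\,x\,p_v^{-1}$, where $x$ represents $u_v$. ∎

### Proof of Theorem 1

**(1)** An element $g\in G_e$ lies in $P_e$ exactly when $G$ contains the automorphism that equals $g$ on $T_e$ and the identity on $T_{\bar e}$. This automorphism depends continuously on $g$. Since $G$ is closed, all $P_e$ and $Q_v$ are closed. We also have
$$G_{(T_f)}\le Q_y\qquad\text{for every vertex }y\in T_f,\tag{3}$$
because every edge at $y$ has one of its half-trees contained in $T_f$.

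Take $\iota:G\to U=U(D(G))$ from Lemma 9(3). It is injective because $G$ acts faithfully. Say that $g\in G$ *matches* $u\in U$ on $F$ if $gv=uv$ and $\iota(g)_v=u_v$ for all $v\in F$.

*Claim.* Each $u\in U$ is matched on each finite subtree $F$ by some element of $G$.

For a single vertex this is Lemma 9(3). Assume the claim for $F$, and let $o(e)\in F$, $t(e)\notin F$. After multiplying $u$ on the left by an element of $\iota(G)$, we may assume that the identity matches $u$ on $F$. Then $u$ fixes $e$ with trivial state.

Choose $h\in G$ matching $u$ at $t(e)$. It also fixes $e$ with trivial state, so $h\in P_e$. Write $h=rr'$ with $r\in G_{(T_{\bar e})}$ and $r'\in G_{(T_e)}$. By equation (3), $r'\in Q_{t(e)}$, and $r\in Q_y$ for all $y\in F$. Hence $r$ matches $u$ on $F\cup\{t(e)\}$. This proves the claim.

Since $G$ is closed, the claim shows that each $u\in U$ acts on $T$ as an element of $G$. To prove that $\iota$ is onto, it remains to show that $U_{(T)}=1$.

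Let $u\in U_{(T)}$ and fix a vertex $v$. For each finite subtree $F\ni v$, choose $g_F$ matching $u$ on $F$. The $g_F$ lie in a single coset of $Q_v$ and converge to $1$. That coset is closed, so it is $Q_v$. Thus $u_v=1$. As $v$ was arbitrary, $u=1$.

We may now identify $U$ with $G$. By Lemmas 7(3) and 9(3),
$$s_e^{-1}\big((NN^*)_e\big)=P_e=\ker s_e,$$
so $N=1$. If $g\in G_v$ and $g_v\in\bigcap_\lambda1[\lambda]$, then $g\in P_e$ for every $e$ ending at $v$. So $g\in Q_v$ and $g_v=1$. Hence $D(G)$ is minimal.

**(2)** Let $Z'$ be the preimage in $U(D)$ of the marking $(Q_v,P_e)$ of $G(D)$. Then $D(G(D))\cong D(U,Z')$. By Lemma 7(3),
$$Z'_e=\{g\in U_e:s_e(g)\in(NN^*)_e\},\qquad Z'_v=\{g\in U_v:g_v\in L_v\}.$$
So the isomorphism of Lemma 9(2) descends to an isomorphism $D(U,Z')\cong D^{\rm red}$.

If $D$ is minimal and $u\in U_{(T)}$, then all states of $u$ are trivial by Lemma 7(2). Therefore $u_v\in\bigcap_\lambda1[\lambda]=1$ for all $v$.

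**(3)** Conjugate groups have isomorphic canonical diagrams. By (1), closed groups with isomorphic canonical diagrams are conjugate. Now apply (2).

**(4)** By (1) and (2), the maps $G\mapsto D(G)$ and $D\mapsto G(D)$ are mutually inverse. The criterion for $(P_k)$ is Lemma 8 with $N=1$. ∎

### Proof of Proposition 2

**(a)** The tree is locally finite. If the condition holds, (A1) and (A2) define $U_v$ as a closed subset of the compact space $\mathrm{Aut}(T)_v\times\prod_yA_y$. So $G(D)$ meets the open subgroup $\mathrm{Aut}(T)_v$ in a compact set, and is therefore closed.

Conversely, let $D$ be minimal and $G=G(D)$ closed. Then $D\cong D(G)$. The groups of $D(G)$ are quotients of profinite stabilisers by closed normal subgroups, and their quotient topologies satisfy the condition.

**(b)** For a vertex $v$ of $T$, identify $\Omega_{\pi v}$ with $\bigsqcup_{t(e)=v}\{e\}\times H_e$ by $\gamma_eb\ker\rho_e\mapsto(e,\rho_e(b))$. Under the identifications at $v$ and $gv$, a local action $g_v$ becomes
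$$(e,h)\mapsto(ge,\,s_e(g)h).$$

Suppose the condition holds, and let a net $u^i\in U$ converge on $T$ to $g$. By Tychonoff's theorem we may assume that each $s_e(u^i)$ is eventually a constant $\sigma_e$. Then $u^i_v$ converges on $\Omega_{\pi v}$ to the permutation $(e,h)\mapsto(ge,\sigma_eh)$. By the condition, some $g_v\in A_v$ induces this permutation. These local actions satisfy (A1) and (A2), so $g\in G(D)$.

Conversely, let $D$ be minimal with $U=G(D)$ closed, and let $\sigma$ lie in the closure of $A_v$ in $\mathrm{Sym}(\Omega_{\pi v})$. For each $e$ ending at $v$, choose $u^e\in U_v$ whose local action agrees with $\sigma$ on the finite set $\{e\}\times H_e$. Let $g\in\mathrm{Aut}(T)_v$ equal $u^e$ on $T_{\bar e}$ for every such $e$.

A single element of $A_v$ agrees with $\sigma$ on any finitely many of the sets $\{e\}\times H_e$. By gluing, some element of $U$ agrees with $g$ on the corresponding half-trees. Hence $g\in U$. Now $g^{-1}u^e$ fixes $T_{\bar e}$, so its state at $e$ lies in $N^*_e=1$. Therefore $g_v$ induces $\sigma$.

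**(c)** The tree is countable. The quotient topologies do not depend on the chosen vertex or arc of $T$, as one sees by conjugating by elements with trivial local action or state. Each $B_a$ is open and each $\rho_a$ is continuous, because arc stabilisers are open. Conjugation by $\hat H_a$ is continuous on $H_a$, because it is induced by conjugation in $U$ (Lemma 9(2)).

Suppose the condition holds, and let $u^n\in U$ converge on $T$ to $g$. Given $v$, choose $p\in U$ with $pv=gv$ and $p_v=1$. The sequence $p^{-1}u^n$ is Cauchy and eventually lies in $U_v$. So $u^n_v$ converges to some $g_v\in A_v$. Conditions (A1) and (A2) pass to the limit, and $g\in G(D)$.

Conversely, let $D$ be minimal and $G=G(D)$ closed. Then $A_v=G_v/Q_v$ and $H_e=G_e/P_e$ are quotients of Polish groups by closed normal subgroups. They are therefore Polish, and so Hausdorff and complete in the two-sided uniformity. ∎

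## 6. Proof of Theorem 3

### The upper bound

For $j\ge1$ put $E^j=N^j\cap(N^{j-1})^*$. Then
$$M^j\le E^j\le M^{j-1},\qquad E^j\cap(E^j)^*=M^j .$$
Call an arc $b$ of $\Delta$ *$j$-active* if $E^j_b\ne M^j_b$, and *$j$-critical* if $M^{j-1}_b\not\le(N^j)^*_b$. Since $E^j\cap(N^j)^*=M^j$, every $j$-active arc is $j$-critical.

**Step 1.** *If no $j$-active arc ends at $t(a)$, then*
$$M^j_a\le(\Theta M^j)_a\le N^{j+1}_a.\tag{4}$$

Let $s\in M^j_a$. Since $s\in(\Theta N^{j-1})_a$, we can write $s=\rho_a(x)$ with $x\in(N^{j-1})^*[\mu]$ for all slots $\mu\ne(a,B_a)$ at $t(a)$. This also holds for $\mu=(a,B_a)$, because $s\in(N^{j-1})^*_a$.

Equation (1) now gives $x\in N^j[\mu]$ for every slot $\mu$ at $t(a)$. Thus $x\in E^j[\mu]$ for every such $\mu$. By hypothesis $E^j[\mu]=M^j[\mu]=(M^j)^*[\mu]$, so $s\in(\Theta M^j)_a$. The second inclusion in (4) follows from monotonicity.

**Step 2.** *If $j\ge1$ and $b$ is $(j+1)$-critical, then some $j$-active arc ends at $o(b)$.*

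Since $M^j$ is $*$-invariant, criticality says that $M^j_{\bar b}\not\le N^{j+1}_{\bar b}$. Apply Step 1 to $a=\bar b$.

**Step 3.** *If an $m$-critical arc exists, then $m\le w$.*

Repeated use of Step 2 gives a walk $b_1,\dots,b_m$ in which each $b_i$ is $i$-critical, and $b_i$ is $i$-active for $i<m$.

Fix an edge $\{a,\bar a\}$, and consider the chain $M^0_a\ge M^1_a\ge\cdots$ of normal subgroups of $H_a$. It is the same chain for $\bar a$. If $b_i\in\{a,\bar a\}$, criticality gives $M^{i-1}_a>M^i_a$.

Suppose also that $a=\bar a$ and $i<m$. Activity gives $E^i_a>M^i_a$. Moreover $E^i_a\ne M^{i-1}_a$, since otherwise $E^i_a=(E^i)^*_a$, which would force $E^i_a=M^i_a$. Hence
$$M^{i-1}_a>E^i_a>M^i_a.$$

So each step along this edge contributes at least its cost to the length of one chain of normal subgroups of $H_a$. The walk is therefore affordable, and $m\le w$.

**Conclusion.** We may assume that $w$ is finite. No arc is $(w+1)$-critical, so $M^w\le(N^{w+1})^*$. Applying $*$ gives $M^w\le N^{w+1}$, and hence $M^w=M^{w+1}$.

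No arc is $(w+1)$-active either, so (4) gives $M^{w+1}\le\Theta M^{w+1}$. By the definition of $N$, it follows that $M^w\le N$. Lemma 8 now gives $(P_k)$ for all $k>w$. ∎

### Sharpness

An initial segment of an affordable walk is affordable. So there is an affordable walk $b_1,\dots,b_m$.

Let $W$ be the $\mathbb F_2$-vector space with basis $\varepsilon_{i,c}$, where $1\le i\le m+1$ and $c\in\mathbb F_2$. Call $i$ the *level* of the index $(i,c)$. Let $\tau$ be the involution $\varepsilon_{i,c}\mapsto\varepsilon_{i,c+1}$. For all vertices and arcs of $\Delta$ put
$$A_v=W\rtimes\langle\tau\rangle,\qquad B_a=\{x\in W:x_{1,1}=0\}.$$

Define sets of indices $J_a$ as follows. For each $i\le m$, put $(i,0)$ into $J_{\bar b_i}$ and $(i+1,1)$ into $J_{b_i}$, and call these two indices *partners*. There is one exception: if $b_m$ is self-reverse, then for $i=m$ insert only $(m,0)$, as its own partner.

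Partnership gives bijections $J_a\to J_{\bar a}$ that change levels by at most 1. The size of $J_a$ is the total cost on the edge of $a$, so $|J_a|\le\ell(a)$.

Let $H_a=\mathbb F_2^{J_a}$, and let $\rho_a$ be the coordinate projection. It is onto because $(1,1)\notin J_a$. If $a\ne\bar a$, identify $H_a$ with $H_{\bar a}$ by partnership. If $a=\bar a$, let $\hat H_a=H_a\rtimes C_2$, with $C_2$ acting by partnership. In both cases $X^*_a$ is the image of $X_{\bar a}$ under partnership.

This is a diagram with the required chief lengths, and $G(D)$ is closed by Proposition 2(b).

There are four slots of each type. Give a slot *colour* $d$ if its coset lies in $\tau^dW$, so that each type has two slots of each colour. As $W$ is abelian, a slot $\mu$ of type $b$ and colour $d$ satisfies
$$X[\mu]=\tau^d\rho_b^{-1}(X_b)\tau^{-d}.\tag{5}$$

**Claim 1.** *If $(n,c)\in J_a$ and $0\le j<n$, then $\varepsilon_{n,c}\in N^j_a$.*

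Use induction on $j$, the case $j=0$ being trivial. For $j\ge1$ we have $n\ge2$, so $x=\varepsilon_{n,c}\in W$ fixes every slot. For a slot $\mu$ of type $b$ and colour $d$, the vector $\rho_b(\tau^{-d}x\tau^d)$ is either zero or a basis vector of level $n$. In the second case its partner has level at least $n-1>j-1$, and so lies in $N^{j-1}_{\bar b}$. Thus $x\in(N^{j-1})^*[\mu]$ for every $\mu$, and $\rho_a(x)\in N^j_a$.

**Claim 2.** *For $1\le i\le m$, the coordinate $(i,0)$ vanishes on $N_{\bar b_i}$.*

Let $s\in N_{\bar b_i}$. Since $N\le\Theta N$, we have $s=\rho_{\bar b_i}(x)$ for some $x\in W$ that lies in $N^*[\mu]$ for every slot $\mu$ of colour 1 at $o(b_i)$.

If $i=1$, then $x$ fixes a slot of colour 1, which means that $x_{1,0}=0$.

If $i>1$, take $\mu$ of type $b_{i-1}$. By (5), $\rho_{b_{i-1}}(\tau^{-1}x\tau)\in N^*_{b_{i-1}}$. The $(i,1)$-coordinate of this vector is $x_{i,0}$. That coordinate vanishes on $N^*_{b_{i-1}}$, because by induction its partner $(i-1,0)$ vanishes on $N_{\bar b_{i-1}}$.

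**Claim 3.** $N=N^*$.

In the definition of $(\Theta N)_a$, use the second slot of type $a$ and colour 0. By (5) this gives $N_a\le(\Theta N)_a\le N^*_a$. Applying $*$ gives the reverse inclusion.

Now consider $\varepsilon_{m,0}\in H_{\bar b_m}$. Both it and its partner have level at least $m$, so by Claim 1 it lies in $M^{m-1}_{\bar b_m}$. By Claims 2 and 3 it does not lie in $(NN^*)_{\bar b_m}$. By Lemma 8, $G(D)$ fails $(IP_m)$. ∎

## 7. Proof of Corollary 4

If $G$ has $(P_k)$, then $P_e\ge G_{(e^{+(k-1)})}$. Since $T$ is locally finite, $P_e$ and $Q_v$ have finite index in $G_e$ and $G_v$. The quotient graph is finite, so (i) implies (ii). Theorem 1(1) and Lemma 6 show that (ii) implies (iii). Lemma 6 and Theorem 3 show that (iii) implies (i).

By Proposition 2(a), every finite diagram gives a closed group with finitely many orbits on a locally finite tree. The bijection therefore follows from Theorem 1(4).

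Given a finite gga, form its diagram and compute $N^0\ge N^1\ge\cdots$ until the sequence stabilises. Its stable value contains $N$ and is fixed by $\Theta$, so it equals $N$. This yields $D^{\rm red}$.

Isomorphism of finite diagrams can be tested by exhaustive search, and by Theorem 1(3) this decides conjugacy. By Theorem 1(2) and (4), the least $k$ for which $(P_k)$ holds is the least $k$ with $M^{k-1}=1$ in $D^{\rm red}$. ∎

## References

[BEW] C. Banks, M. Elder, G. A. Willis, *Simple groups of automorphisms of trees determined by their actions on finite subtrees*, J. Group Theory 18 (2015), 235–261.

[FG] G. D. Forney Jr., H. Gluesing-Luerssen, *Codes on graphs: observability, controllability and local reducibility*, arXiv:1203.3115.

[FT] G. D. Forney Jr., M. D. Trott, *The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders*, IEEE Trans. Inform. Theory 39 (1993), 1491–1513.

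[GPRV] S. P. Glasby, C. E. Praeger, K. Rosa, G. Verret, *Bounding the composition length of primitive permutation groups and completely reducible linear groups*, arXiv:1712.05520.

[HLW] K. Hampshire, F. Lehner, A. Wood, *Edge inversions in $(P_k)$-closed groups*, arXiv:2601.18982.

[LLMW] F. Lehner, C. Lindorfer, R. G. Möller, W. Woess, *Graphs of group actions and group actions on trees*, arXiv:2603.29030.

[MV] R. G. Möller, J. Vonk, *Normal subgroups of groups acting on trees and automorphism groups of graphs*, arXiv:1209.3625.

[RS] C. D. Reid, S. M. Smith, *Groups acting on trees with Tits' independence property (P)*, with an appendix by S. Tornier, Math. Ann. (2026); arXiv:2002.11766.

[Se] J.-P. Serre, *Trees*, Springer, 2003.

[To] S. Tornier, *Groups acting on trees with prescribed local action*, J. Aust. Math. Soc. 115 (2023), 240–288.
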